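# An elementary computation of the homotopy quotients of higher order Batalin–Vilkovisky operads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dotsenko, Shadrin and Tamaroff proved that homotopically trivializing a Batalin–Vilkovisky operator of order $k$ produces the operad $\mathrm{HyperCom}_k$. They proved this for symmetric operads, non-symmetric operads and twisted associative algebras. We give one short, self-contained proof for all three cases and all $k\ge1$, including the explicit quasi-isomorphism. The proof is an induction on arity and works over any field.

## 1. Introduction

**Known results.** Let $\mathrm{BV}_k$ be the operad of commutative algebras with a square-zero operator $\Delta$ of degree one and order at most $k$. For $k=2$, Drummond-Cole and Vallette [DV] showed that its homotopy quotient by $\Delta$ is the hypercommutative operad. Khoroshkin, Markarian and Shadrin [KMS] gave an explicit quasi-isomorphism through the Givental action. Both proofs rely on Getzler's Koszul duality between the hypercommutative and gravity operads [Ge]. Topological versions are in [D, OV], and the non-symmetric version is in [DSV].

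The theorem for all $k$, in all three settings, is due to Dotsenko, Shadrin and Tamaroff [DST]. To my knowledge theirs is the only proof for $k>2$. In each setting it uses:

- a Gröbner basis and a dimension count for the Koszul dual of $\mathrm{HyperCom}_k$;
- an inhomogeneous Koszul presentation of $\mathrm{BV}_k$, verified by reducing S-polynomials;
- homotopy transfer to the homology of the Koszul dual of $\mathrm{BV}_k$;
- $\psi$-classes and a Givental Lie algebra action for an auxiliary operad.

**What is new.** The proof below needs none of these four steps, and uses nothing about $\mathrm{HyperCom}_k$ beyond its definition. The homotopy quotient $Q$ is obtained by adjoining unary operations $R_i$ with $dR_i=R_{i-1}\Delta$. Let $Q^p$ be the span of products of $p$ elements of $Q$. The main observation (Lemma 3) is that the inclusion
$$\langle\mathrm{id}\rangle\oplus Q^2\oplus R_1Q^{2+(k-1)}\oplus R_2Q^{2+2(k-1)}\oplus\cdots\ \subset\ Q$$
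is a quasi-isomorphism. The powers on the left are built from elements of smaller arity, so the homology of $Q$ follows by induction. The summand containing $R_t$ matches the trees in $\mathrm{HyperCom}_k$ whose root is the generator of degree $2t$.

Sections 3–6 contain the whole proof that our map is a quasi-isomorphism. Section 7 checks that it is the same map as in [KMS, DST].

**Borrowed ideas.** Everything needed is proved here, but several ideas come from elsewhere. The graph language that unifies the three cases is Lyskov's [L], and relation (2) appears in this form, for $k=2$, in [KL]. Lemma 1 is the familiar link between higher braces and homotopy Lie or homotopy associative algebras [Ko, Kr, Bö]. Lemma 2 is a Koszulness statement, which [DST] obtain from a PBW basis; our direct proof follows the method of Priddy [P] and Anick [A]. The series $J$ in Section 5 is a multilinear form of Barannikov's period map [B] and Givental's $J$-function [Gi].

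## 2. Definitions and statement

Fix a field $\mathbb F$ and an integer $k\ge1$. Put
$$c=k-1,\qquad p_i=2+ic .$$
The Koszul sign rule is understood throughout.

### The three cases

A *shape* is a finite nonempty set $S$, made into a graph in one of three ways.

- **(s)** Any two points form an edge.
- **(n)** $S$ is totally ordered, and the edges are the pairs of consecutive points.
- **(t)** $S$ has a base point $*$, and the edges are the pairs containing $*$.

A *tube* is a nonempty connected subset; in case (t) it must contain $*$. A *partition* of $S$ always has connected blocks. Tubes $I$ and quotients $S/I$, $S/\pi$ are again shapes. Sums over subsets always run over tubes.

A *collection* $M$ assigns a graded vector space $M(S)$ to each shape, functorially in isomorphisms. We call $|S|$ the arity. Put
$$(M\circ N)(S)=\bigoplus_{\pi}M(S/\pi)\otimes\bigotimes_{I\in\pi}N(I).$$
In case (t), the blocks not containing $*$ are single points, called *labels*. Their tensor factors are omitted, and the argument inserted at such a block is always the label itself.

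The monoids for $\circ$ are, respectively, symmetric operads, non-symmetric operads and twisted associative algebras. (For the last, the arity used in [DST] is $|S|-1$.) We call all of them *operads*, and call their left modules *algebras*. The free $P$-algebra on $W$ is $P\circ W$. The unit collection $\mathbb 1$ is spanned by $\mathrm{id}$.

A reader interested only in symmetric operads may read "shape" as "finite set" and "tube" as "nonempty subset".

### The operads

Let $C$ be the operad with $C(S)=\mathbb F\,m_S$, in which every composite of $m$'s is $m$. We write $m$ as a product. It is commutative in case (s) and associative in case (n). In case (t) it is multiplication by commuting labels.

The *braces* $\ell_S$ of a unary operation $\Delta$ are defined recursively by
$$\Delta\, m_S=\sum_{I\subseteq S} m_{S/I}\circ_I\ell_I .\tag{1}$$
They are the Koszul braces in case (s), the Börjeson braces in case (n), and the iterated commutators of $\Delta$ with labels in case (t). The operad $\mathrm{BV}=\mathrm{BV}_k$ is generated by $C$ and an operation $\Delta$ of homological degree $1$, subject to
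$$\Delta^2=0,\qquad \ell_S=0\ \text{ for }|S|=k+1 .$$

As in [KMS, §2.2] and [DST], its *homotopy quotient* is the dg operad $Q$ obtained by freely adjoining unary operations $R_i$, $i\ge1$, of homological degree $2i$, with
$$d|_{\mathrm{BV}}=0,\qquad dR_i=R_{i-1}\Delta,\qquad R_0=\mathrm{id}.$$
Those papers work in characteristic zero and use the generators $r_i$ defined by $\sum R_iw^i=\exp\sum r_iw^i$.

The operad $\mathcal H=\mathrm{HyperCom}_k$ has generators $\mu^t_S$ of homological degree $2t$, for $t\ge0$ and $|S|=p_t$. They are invariant under isomorphisms of shapes. Put $\mu_S=\sum_t\mu_S^t$, an empty sum being zero. The relations say that, for each $S$,
$$\sum_{e\subseteq I\subsetneq S}\mu_{S/I}\circ_I\mu_I\quad\text{is independent of the edge }e\text{ of }S.\tag{2}$$
For $k=1$ this is read degree by degree. Comparing two edges with a common point and cancelling the common terms gives the relations as written in [DST].

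> **Theorem.** In each of the cases (s), (n), (t), for every $k\ge1$ and every field, formulas (8)–(9) below define a quasi-isomorphism of dg operads $\theta\colon(\mathcal H,0)\to(Q,d)$. In characteristic zero, $\theta$ is the Givental map of [KMS, DST].

### Gradings

Give $m$ *weight* $0$, give $\Delta$ weight $1$, and give $R_i$ and $\mu^i$ weight $i$. From now on, *degree* means the number of $\Delta$'s. The homological degree is then twice the weight minus the degree.

The differential preserves weight and raises degree by one. Each arity and weight of $Q$ is a finite-dimensional cochain complex in degrees $\ge0$. In particular, $Z=H^0(Q)$ is a suboperad of $Q$.

## 3. Free BV-algebras

Let $L$ be the operad generated by invariant operations $\ell_S$ of degree and weight one, subject to
$$\ell_S=0\ \text{ for }|S|>k,\qquad q_S:=\sum_{I\subseteq S}\ell_{S/I}\circ_I\ell_I=0\ \text{ for all }S.$$

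**Lemma 1.** *The braces define an isomorphism $C\circ L\cong\mathrm{BV}$.*

*Proof.* For any partition $\pi$ of $S$, braces satisfy
$$\ell_{S/\pi}(m_K:K\in\pi)=\sum_{I\text{ meets every block}}m_{S/I}\circ_I\ell_I.\tag{3}$$
To see this, expand $\Delta m_S=\Delta m_{S/\pi}(m_K:K\in\pi)$ by (1) on both sides. By induction on $|\pi|$, the term of a proper tube $\bar I\subset S/\pi$ on the right equals the sum of the terms on the left for which $I$ has image $\bar I$. What remains is (3). In particular, all braces of arity greater than $k$ vanish in $\mathrm{BV}$.

Applying (1) twice gives
$$\Delta^2m_S=\sum_I m_{S/I}\circ_I q_I,\tag{4}$$
because the terms with two braces on disjoint tubes cancel in pairs. By induction, $q_S=0$ in $\mathrm{BV}$. So there is a map $C\circ L\to\mathrm{BV}$.

Conversely, use (1) to define $\Delta$ on products of elements of $L$, that is, on $C\circ L$. Its braces restrict to the given operations on $L$. It squares to zero by (4), and its braces of arity $k+1$ vanish by (3). Thus $C\circ L$ is a BV-algebra generated by $\mathrm{id}$, and our map is a morphism of BV-algebras preserving $\mathrm{id}$. Since $\mathrm{BV}$ is free on $\mathrm{id}$, the map is an isomorphism. ∎

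For a $C$-algebra $A$, let $A^p$ be the span of products of at least $p$ factors; labels count as factors. In a BV-algebra, (1) gives $\Delta A^{p+c}\subseteq A^p$. Put $A'=A^2+\Delta A$. For a free algebra $A=\mathrm{BV}\circ W$ we have $A=W\oplus A'$.

**Lemma 2.** *For every free BV-algebra $A$, the following sequence is exact:*
$$\cdots\xrightarrow{\Delta}A/A^{p_3}\xrightarrow{\Delta}A/A^{p_2}\xrightarrow{\Delta}A/A^{p_1}\xrightarrow{\Delta}A'/A^2\to0 .$$

*Proof.* The functor $-\circ W$ is exact, so we may take $A=\mathrm{BV}$. By Lemma 1, $E_i:=A/A^{p_i}$ consists of the products of at most $1+ic$ elements of $L$. Also, $A'/A^2$ is the positive weight part $\bar L$ of $E_0=L$.

The last map is $x_1\cdots x_n\mapsto\ell(x_1,\dots,x_n)$. By the definition of $L$, it is onto, and its kernel is spanned by the relations $q_S$, $|S|\le1+2c$, applied at the root of a tree. By (1), these span $\Delta E_2$. Hence
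$$E_1/\Delta E_2\cong\bar L .\tag{5}$$
It remains to prove exactness at $E_i$ for $i\ge2$. We do this by finding bases in which $\Delta$ is triangular.

*Words.* Fix a shape and order it totally, with largest point $*$. Use the given order in case (n), and put the base point last in case (t). We work on its tubes $S\ni *$.

For each tube $I\not\ni*$, choose a homogeneous basis of $L(I)$ and call its elements *letters* with support $I$. In case (t) the letters are the labels. Order letters with disjoint supports by their least points. Add a *blank* letter, smaller than all others.

A *syllable* is a nondecreasing string of letters. Write $u\le v$ if the concatenation $uv$ is nondecreasing. A *word* for $E_i(S)$ consists of a syllable $u_0$ of $ic$ letters and syllables $u_1,\dots,u_r$ of $c$ letters each. The supports of its nonblank letters must partition $S\setminus\{*\}$, and in case (n) they must occur in increasing order. The word denotes the element
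$$[u_0|u_1|\cdots|u_r]=u_0\cdot\ell(u_1,\ell(u_2,\dots\ell(u_r,*)\dots))\in E_i(S),$$
with blanks deleted. Following the path from the root to $*$ shows that words span $E_i(S)$.

The *length* of the word is $i+r$. A word is *later* than another if it is shorter, or if it has the same length and the same letters in a lexicographically greater arrangement. A word is *normal* if $u_s\not\le u_{s+1}$ for all $1\le s<r$.

*Two rules.*

(a) If $u_s\le u_{s+1}$ for some $s\ge1$, the word is a combination of later words.

(b) If $i\ge1$ and $u_0=u'u''$, where $u''$ consists of the last $c$ letters, then
$$\Delta[u_0|u_1|\cdots|u_r]=\pm[u'|u''|u_1|\cdots|u_r]+\text{later words}.$$

For (a), apply the relation $q=0$ to the nonblank letters of $u_su_{s+1}$ and the argument containing $*$. For (b), apply (1). In both sums, a tube missing the argument containing $*$ contributes shorter words. The other tubes contribute, once each and up to sign, the ways of distributing the letters between two syllables of the required sizes. Among these, the nondecreasing arrangement is lexicographically least. This proves both rules.

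There are finitely many words of each weight. So, by (a), every non-normal word is a combination of later normal words.

*Induction.* We prove by induction on $w$ that normal words form a basis of $L$ in weight $w$, and that the part of the sequence ending in weight $w$ is exact. The case $w=0$ is clear.

Let $w>0$. This part of the sequence involves $E_i$ in weight $w-i$. For $i\ge1$ the normal words form a basis there, by the induction hypothesis applied to the factor containing $*$. Let $E_i^+$ be spanned by the normal words with $r\ge1$ and $u_0\le u_1$, and let $E_i^-$ be spanned by the other normal words.

The splitting in (b) is a bijection from the basis of $E_{i+1}^-$ to the basis of $E_i^+$. Its inverse erases the first bar. By (b), the map $\Delta\colon E_{i+1}^-\to E_i/E_i^-$ is triangular with diagonal entries $\pm1$. Hence, for $i\ge1$,
$$\Delta\text{ is injective on }E_{i+1}^-,\qquad E_i=\Delta E_{i+1}^-\oplus E_i^- .$$
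Since $\Delta^2=0$, this gives exactness at $E_i$ for $i\ge2$. It also gives $\Delta E_2=\Delta E_2^-$, so $\Delta\colon E_1^-\to\bar L$ is bijective by (5). This map takes the basis of $E_1^-$ to the normal words of $\bar L$, which completes the induction. ∎

## 4. The cohomology of $Q$

Cut each tree of $Q$ at the operations $R_i$ nearest to the root. This shows that, forgetting $d$, $Q$ is the free BV-algebra on $\mathbb 1\oplus\bigoplus_{i\ge1}R_iQ$, where each $R_iQ$ is a copy of $Q$. Therefore
$$Q=\mathbb 1\oplus Q'\oplus\bigoplus_{i\ge1}R_iQ,\qquad d(R_ix)=R_{i-1}\Delta x+R_i\,dx .\tag{6}$$
The subspaces $Q'$ and $Q^p$ are subcomplexes. Since $\Delta Q^{p_i}\subseteq Q^{p_{i-1}}$, so are
$$N_t=\bigoplus_{i=0}^tR_iQ^{p_i},\qquad N=\bigcup_tN_t .$$
Put $N_{-1}=0$. Taking the coefficient of $R_t$ identifies the complex $N_t/N_{t-1}$ with $Q^{p_t}$.

**Lemma 3.** *The inclusion $\mathbb 1\oplus N\subset Q$ is a quasi-isomorphism.*

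*Proof.* By (6), the quotient is the total complex of the double complex
$$\cdots\xrightarrow{\Delta}Q/Q^{p_2}\xrightarrow{\Delta}Q/Q^{p_1}\xrightarrow{\Delta}Q'/Q^2$$
with vertical differential $d$. Its rows are exact by Lemma 2, and it is finite-dimensional in each arity and weight. So it is acyclic. ∎

**Lemma 4.**

1. *The cohomology of $Q$ is concentrated in degree $0$, and $Z=\mathbb 1\oplus(Z\cap N)$.*
2. *Taking the coefficient of $R_t$ gives an isomorphism $(Z\cap N_t)/(Z\cap N_{t-1})\cong Z\cap Q^{p_t}$.*
3. *On the tubes of any given shape one can choose elements of $Z$, called primes, so that for every $p\ge1$ the products of at least $p$ primes form a basis of $Z\cap Q^p$.* (Labels count as primes.)

*Proof.* Call a complex *pure* if its cohomology is concentrated in degree $0$. Extensions and tensor products of pure complexes are pure.

Let $X=Q/Q^2$. By Lemma 1, $Q$ is free as a graded $C$-algebra. So multiplication gives isomorphisms of complexes
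$$C_p\circ X\cong Q^p/Q^{p+1},\tag{7}$$
where $C_p$ is the arity $p$ part of $C$.

Suppose $X$ is pure in arities less than $n$. In arity $n$ and for $p\ge2$, the left side of (7) involves only those arities, and $Q^{n+1}=0$. Hence every $Q^p$ with $p\ge2$ is pure in arity $n$. By Lemma 3, $X$ is quasi-isomorphic to $\mathbb 1\oplus N/N_0$, and $N/N_0$ is filtered with quotients $Q^{p_t}$. So $X$ is pure in arity $n$.

By induction $X$ is pure. Hence so are all $Q^p$, including $Q^1=Q$, and all $N_t$. With Lemma 3, this proves part 1.

The functor $H^0$ preserves short exact sequences of pure complexes. This proves part 2. With (7), it also gives
$$(Z\cap Q^p)/(Z\cap Q^{p+1})\cong C_p\circ H^0(X).$$
Part 3 follows if we take as primes any lifts to $Z$ of bases of the spaces $H^0(X)(I)$. ∎

## 5. The map $\theta$

In this section we allow infinite sums of elements of increasing weight. Define
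$$\text{level}=c\cdot\text{weight}+1-\text{arity}.$$
Level is additive under composition and preserved by $d$. Write $[x]_j$, $[x]_{<0}$ and $[x]_{\ge0}$ for the parts of $x$ of the indicated levels. The brace $\ell_S$ has level $k-|S|$. So the order condition says that *every nonzero brace has level at least $0$*.

Put $R=\sum_{i\ge0}R_i$. Then $dR=R\Delta$, and both $R$ and $R^{-1}$ have level $\ge0$.

There are unique elements $a_S$ of degree $0$ and level $\ge0$ such that
$$J_S:=R\sum_{\pi}\prod_{I\in\pi}a_I\quad\text{is }\mathrm{id}\text{ if }|S|=1,\text{ and has level}<0\text{ if }|S|>1.\tag{8}$$
Here $\pi$ runs over the partitions of $S$. Indeed, (8) says that $a_S=R^{-1}$ for a point, and that otherwise
$$a_S=-R^{-1}\Big[R\sum_{|\pi|\ge2}\prod_{I\in\pi}a_I\Big]_{\ge0}.$$
Define
$$\theta_S=[J_S]_{-1},\qquad \theta(\mu_S^t)=\text{the weight }t\text{ part of }\theta_S.\tag{9}$$
These elements are invariant under isomorphisms of shapes. Level $-1$ and weight $t$ force arity $p_t$, so $\theta_S=\sum_t\theta(\mu_S^t)$.

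**Lemma 5.** *Formula (9) defines a morphism of operads $\theta\colon\mathcal H\to Z$, and $\theta(\mu_S^t)\in R_tm_S+N_{t-1}$.*

*Proof.* Fix $S$. For a family $\xi=(\xi_I)$ indexed by the tubes of $S$, let $D\xi$ be the first-order variation of $J$ when $a$ varies by $\xi$. That is, $(D\xi)_U$ is the sum of all ways to replace one factor $a_I$ by $\xi_I$ in the formula for $J_U$. We use the following fact twice.

$(\star)$ *If $\xi$ has level $\ge j$ and $D\xi$ has level $<j$, then $\xi=0$.*

Indeed, for a minimal tube $U$ with $\xi_U\ne0$, the element $(D\xi)_U=R\xi_U$ would be nonzero and of level $\ge j$.

*The $\theta_S$ are cocycles.* By $dR=R\Delta$ and (1), we have $dJ=D\xi$, where
$$\xi_I=da_I+\sum_{\pi\text{ partition of }I}\ell_{I/\pi}(a_K:K\in\pi).$$
Here $\xi$ has level $\ge0$, while $dJ$ has level $<0$. By $(\star)$, $dJ=0$.

*They satisfy (2).* Fix an edge $e$ of $S$. For tubes containing $e$, put
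$$G_U=J_U-\sum_{e\subseteq K\subseteq U}J_{U/K}\circ_K\theta_K,$$
$$\xi_I=a_I+\sum a_{I'}a_{I''}-\sum_{e\subseteq K\subseteq I}a_{I/K}\circ_K\theta_K.$$
The middle sum runs over the partitions $\{I',I''\}$ of $I$ that separate the ends of $e$. On the other tubes, put $G=\xi=0$.

Then $G=D\xi$. The first two terms of $\xi$ produce $J_U$, because the ends of $e$ lie in either one block or two blocks of a partition. The last term produces the sum in $G_U$, because a partition of $U/K$ is a partition of $U$ with $K$ inside a block.

The family $\xi$ has level $\ge-1$. The family $G$ has level $\le-2$: the term $K=U$ cancels $[J_U]_{-1}$, and the other terms are composites of two elements of negative level. By $(\star)$, $G=0$. The level $-2$ part of $G_S=0$ reads
$$\sum_{e\subseteq K\subsetneq S}\theta_{S/K}\circ_K\theta_K=[J_S]_{-2},$$
and the right side does not depend on $e$.

*The leading term.* The term $R_i\prod_{I\in\pi}a_I$ has level at least $ic+1-|\pi|$. So it contributes to $\theta_S$ only if $|\pi|\ge p_i$, and then it lies in $R_iQ^{p_i}$. In weight $t$ we have $i\le t$ and $|S|=p_t$. For $i=t$ the blocks must be points, and only the weight zero part $\mathrm{id}$ of each $a_I$ contributes. This gives $R_tm_S$. ∎

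## 6. $\theta$ is a quasi-isomorphism

By Lemma 4(1), it suffices to show that $\theta\colon\mathcal H\to Z$ is bijective. In arity one both sides are spanned by $\mathrm{id}$. Let $|S|\ge2$. By induction, identify $\mathcal H$ with $Z$ in smaller arities. Under this identification $\mu^0$ is the product.

Let $F_t\subseteq\mathcal H(S)$ be spanned by the trees whose root is some $\mu^i$ with $i\le t$. By Lemma 5, $\theta(F_t)\subseteq Z\cap N_t$. By Lemmas 4(2) and 5, the induced map on quotients is, with $p=p_t$,
$$F_t/F_{t-1}\to(Z\cap Q^p)(S),\qquad \mu^t(x_1,\dots,x_p)\mapsto x_1\cdots x_p .\tag{10}$$
Both filtrations start at zero and are exhaustive, so it suffices to prove that (10) is bijective.

The $x_j$ have smaller arity, so we may take them to be products of primes. Thus the source is spanned by elements specified by a product of at least $p$ primes together with a partition of its factors into $p$ blocks. We claim that such an element does not depend on the partition.

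Take relation (2) in weight $t$ and arity $p+1$. Modulo trees with a smaller root, it says that $\mu^t\circ_e\mu^0$ is independent of $e$. For example,
$$\mu^t(xy,z,\dots)\equiv\mu^t(x,yz,\dots).$$
So two partitions into $p$ blocks give the same element if they have a common refinement into $p+1$ blocks.

Any two partitions into $p$ blocks are joined by such steps. To see this, write each as the set of components of a forest in the graph of the factors. The two forests have equally many edges. By the exchange property of forests, one is turned into the other by replacing one edge at a time. Deleting the edge being replaced gives the common refinement. This proves the claim.

The source of (10) therefore has a spanning family indexed by the products of at least $p$ primes. By Lemma 4(3), this family is mapped to a basis. Hence (10) is bijective, and $\theta$ is a quasi-isomorphism. ∎

## 7. Comparison with Givental's formula

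Assume now that $\mathbb F$ has characteristic zero, and put $R(z)=\sum_iR_iz^{ic}$. The map $g$ of [KMS, DST] is the Givental transform by $R(z)$ of the structure whose only nonzero generator is the product.

Explicitly, $g(\mu_S)$ is a sum over the rooted trees of composition with leaves $S$ and at least two inputs at each vertex. Each vertex carries the product, and a variable $\psi$ on each adjacent half-edge. The root carries $R(\psi)$, and each leaf other than a label carries $R(-\psi)^{-1}$. Each internal edge carries
$$\frac{\mathrm{id}-R(-\psi')^{-1}R(\psi'')}{\psi'+\psi''},$$
with $\psi'$ on the side of the root.

At a vertex with output variable $\psi_0$ and $n$ inputs, the monomial $\psi_0^{j_0}\cdots\psi_n^{j_n}$ is then replaced by a number $\langle\psi_0^{j_0}\cdots\psi_n^{j_n}\rangle$. This number is zero unless $\sum j_v=n-2$. When that holds:

- in cases (s) and (t), it is $(n-2)!/(j_0!\cdots j_n!)$;
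- in case (n), it is $1$ if $j_1=j_n=0$ and $j_2,\dots,j_{n-1}\le1$, and $0$ otherwise.

We show that $g(\mu_S)=\theta_S$. We work with series that are Laurent polynomials in $z$ in each weight, and call them *regular* if they have no negative powers. The brackets $[\ ]_{\ge0}$ and $[\ ]_{<0}$ now refer to powers of $z$. We expand $1/(z-\psi)$ in powers of $\psi/z$. For a regular family $b=(b_I(z))$ of degree $0$, put
$$V(b)_S=\sum_{|\pi|\ge2}\Big\langle\frac1{z-\psi_0}\prod_{I\in\pi}b_I(-\psi_I)\Big\rangle .$$

**Lemma 6.** *There is a regular family $\alpha$ with $\;b_S+V(b)_S=\sum_\pi z^{1-|\pi|}\prod_{I\in\pi}\alpha_I$.*

*Proof.* Regard a family on the tubes of a fixed shape as the sum of its members, and declare undefined products to be zero. We then work in a nilpotent algebra, or in case (t) in a module over the nilpotent algebra generated by the labels.

Write $b=\sum b_jz^j$, $\tau(x)=\sum b_j(-x)^j/j!$ and $\phi(x)=z^{-1}e^{x/z}$. An antiderivative of $\phi f$ is
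$$e^{x/z}\sum_j(-z)^jf^{(j)}(x).\tag{11}$$

*Case (t).* Let $u$ be the sum of the labels. We need $b+V(b)=e^{u/z}\alpha$. By the Leibniz rule,
$$V(b)=\sum_{n\ge2}\frac{u^{n-1}}{(n-1)!}(\phi\tau)^{(n-2)}(0)=\int_0^u\phi\tau\,dx.$$
By (11), we can take $\alpha=\sum_j(-z)^j\tau^{(j)}(u)$.

*Case (s).* We need $z+b+V(b)=ze^{\alpha/z}$. Here $V(b)=\sum_{n\ge2}(\phi\tau^n)^{(n-2)}(0)/n!$. Let $u_s$ solve $u_s=s\tau(u_s)$. Lagrange inversion gives
$$\frac{\partial}{\partial s}\int_0^{u_s}\phi\cdot(s\tau-x)\,dx=\int_0^{u_s}\phi\tau\,dx=\sum_{j\ge1}\frac{s^j}{j!}(\phi\tau^{j+1})^{(j-1)}(0).$$
Integrating from $s=0$ to $s=1$ gives $V(b)=\int_0^{u_1}\phi\cdot(\tau-x)\,dx$. By (11),
$$z+b+V(b)=ze^{u_1/z}(1-\beta),\qquad \beta=\sum_{j\ge1}(-z)^{j-1}\tau^{(j)}(u_1).$$
Take $\alpha=u_1+z\log(1-\beta)$.

*Case (n).* We need $z+b+V(b)=z^2(z-\alpha)^{-1}$. With $v=1+b_1$,
$$V(b)=z^{-1}\sum_{n\ge2}b_0(b_0/z-b_1)^{n-2}b_0=b_0(zv-b_0)^{-1}b_0 .$$
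Put $\gamma=v^{-1}(zv-b_0)v^{-1}$ and $\beta=\sum_{j\ge2}b_jz^{j-2}$. Then $z+b+V(b)=z^2(\gamma^{-1}+\beta)$. Take $\alpha=z-\gamma(1+\beta\gamma)^{-1}$. ∎

Now let $V_S$ be the tree sum with $1/(z-\psi)$ at the root in place of $R(\psi)$, and let $V_S=0$ for a point. Then $g(\mu_S)$ is the coefficient of $z^{-1}$ in $R(z)V_S$. Put
$$b_S=R(z)^{-1}\ \text{ for a point},\qquad b_S=-R(z)^{-1}[R(z)V_S]_{\ge0}\ \text{ otherwise}.$$
At $\psi'=-z$, the decoration of an internal edge equals $-R(z)^{-1}[R(z)/(z-\psi'')]_{\ge0}$. Splitting each tree at its root vertex therefore gives $V=V(b)$.

The series $R(z)(b_S+V_S)$ is $\mathrm{id}$ for a point and $[R(z)V_S]_{<0}$ otherwise. By Lemma 6 it has the form $R(z)\sum_\pi z^{1-|\pi|}\prod\alpha_I$ with $\alpha$ regular. These two properties determine it uniquely, by the recursion that follows (8). They also hold for $\sum_jz^j[J_S]_j$, with $\alpha_I=\sum_jz^j[a_I]_j$. Comparing coefficients of $z^{-1}$ gives $g(\mu_S)=\theta_S$. This proves the last assertion of the theorem. ∎
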